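\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\SetKwInput{KwInput}{Input}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\poly}{{\rm poly}}
\newcommand{\E}{{\rm E}}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\one}{\mathbf{1}}

\title{Testing Triangle Freeness in the General Model with a Single Counter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Levi (ICALP 2021) showed that triangle freeness can be tested in the general graph model, with one-sided error, using $\tilde{O}(\Gamma/\bar{d}+\Gamma)\cdot\poly(1/\eps)$ queries in expectation. Here $\bar d$ is the average degree, $\Gamma$ is the arboricity, which the tester is not told, and $\tilde{O}(\cdot)$ hides $\log\log n$ factors. We give a short, self-contained proof of this theorem, with the sharper bound $O(\Gamma/(\eps^2\bar{d})+\Gamma/\eps)$. Our tester draws almost uniform edges with the help of one integer counter. It has no degree threshold and no search for the arboricity, and its analysis uses no concentration inequality. Both its correctness and its running time come from reversing the steps of a random walk. In a separate section we prove the accompanying lower bounds from first principles.
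\end{abstract}

\section{Introduction}

A tester for triangle freeness has to tell triangle-free graphs from graphs in which more than an $\eps$ fraction of the edges must be deleted to destroy all triangles. In dense graphs~\cite{AFKS00} and in graphs of constant degree~\cite{GR02}, the number of queries needed depends only on $\eps$. In the general graph model~\cite{PR02,KKR04} it can grow polynomially with the number of vertices, as Alon, Kaufman, Krivelevich and Ron showed~\cite{AKKR08}.

Levi~\cite{Levi21} found that the arboricity of the input governs the complexity over a wide range of parameters. Her tester is given the numbers of vertices and edges, $n$ and $m$, but no bound on the arboricity, and most of her proof is spent on computing a substitute for such a bound. We show that this computation can be dropped. Knowing $m$ is enough to stop a random process at an almost uniform edge, and the process stops quickly whenever the arboricity is small.

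\subsection{Results}

Let $\Gamma$ denote the arboricity and $\bar d=2m/n$ the average degree. The following is the main theorem of~\cite{Levi21}, without the $\log\log n$ factor and with an explicit dependence on $\eps$.

\begin{theorem}\label{thm:main}
There is a one-sided error tester for triangle freeness in the general graph model that receives only $n$, $m$ and $\eps$, and whose expected query complexity and running time on every graph are
\[
O\left(\frac{\Gamma}{\eps^2\,\bar d}+\frac{\Gamma}{\eps}\right).
\]
\end{theorem}

The whole proof consists of Claim~\ref{clm:cn} and Section~\ref{sec:alg}. Section~\ref{sec:lb} is independent of it and shows when the bound is tight.

\begin{theorem}\label{thm:lb}
Let $n,m,\Gamma$ be integers with $3\le\Gamma\le n/20$ and $\Gamma^2\le m\le n\Gamma$, and let $\eps=1/300$. On graphs with $n$ vertices, $m$ edges and arboricity $\Theta(\Gamma)$, the worst-case expected query complexity of any tester for triangle freeness, even one with two-sided error, is
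\begin{enumerate}
\item $\Omega(\Gamma n/m)=\Omega(\Gamma/\bar d)$, and
\item $\Omega(\min\{\Gamma,m^{1/3}\})$, provided that $\Gamma\le\sqrt n$.
\end{enumerate}
\end{theorem}

These are the three lower bounds of~\cite{Levi21}, with the arboricity specified up to a constant factor; Item~2 combines two of them. (For $\Gamma>n/20$ the first bound would be a constant.) Thus, for constant $\eps$, Theorem~\ref{thm:main} is optimal when $m\le n$ and when $m\ge\Gamma^3$.

\subsection{Related Work}

\subsubsection{Testing triangle freeness}
The bounds of Alon et al.~\cite{AKKR08} are stated in terms of $n$ and $\bar d$, as are the later improvements by Rast~\cite{Ras06} and Gugelmann~\cite{Gug06}. Following~\cite{Levi21}, Eden, Levi and Ron~\cite{ELR24} studied longer cycles in graphs of bounded arboricity, and Levi and Meiri~\cite{LM26} gave tolerant testers. For inputs of unknown arboricity, the latter work refers to the estimation procedure of~\cite{Levi21}.

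\subsubsection{Sampling and counting edges}
Eden, Ron and Seshadhri~\cite{ERS19} estimate the average degree by drawing a random vertex and a random neighbor, and giving the pair a weight proportional to the degree of the first vertex if that vertex has the smaller degree. Eden and Seshadhri~\cite{ES26} give a streamlined account of this estimator. We use the same weights, together with the same inequality of Chiba and Nishizeki~\cite{CN85}.

Eden, Ron and Rosenbaum~\cite{ERR19} sample edges with probabilities that are close to $1/m$ from both sides, given a bound on the arboricity. Our sampler needs no such bound, but it needs $m$ and guarantees closeness only from above. Eden, Rubinfeld and Vasilyan~\cite{ERV26} count edges and triangles without knowing the arboricity. They double a guess, and their model supplies uniform edges for free.

\subsubsection{Random walks}
The probabilistic tools we use are classical, and we prove what we need. Claim~\ref{clm:visits} is an instance of the duality lemma for random walks~\cite[Chapter~XII]{Fel71}, and Equation~\eqref{eq:wald} is Wald's identity. It is well known in ruin theory that the jump which first takes a walk below its starting level is size-biased~\cite{AA10}. The extra head schemes of Liggett and of Holroyd and Peres (see~\cite{HP05}) rest on a related idea. Our contribution is to use this effect for sampling edges. We know of no earlier use of it for that purpose.

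\subsection{Comparison with the previous proof}

The proof in~\cite{Levi21} calls a vertex heavy if its degree exceeds a threshold, and shows that few edges join two heavy vertices once the threshold is of order $\Gamma/\eps$. An estimator for the number of remaining edges is analyzed by Chernoff's bound. It is run inside a doubling search for the threshold, and a union bound over the rounds of the search costs the factor $\log\log n$. A second procedure samples the remaining edges, and a packing of edge-disjoint triangles shows that enough of them are useful.

We replace all of this by one loop and one inequality about it: no edge is returned with probability more than $(1+\eta)/m$, where $\eta=\eps/2$. The soundness of the tester, the length of the loop and the cost of looking for a triangle are all read off from this inequality.

\subsection{High-level of the Algorithm}

An edge can be checked for membership in a triangle by scanning the neighbors of its endpoint of smaller degree. For a uniform edge this takes $O(\Gamma)$ queries on average~\cite{CN85}. So the task is to sample an edge almost uniformly.

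A random vertex and a random neighbor give an edge with probability inversely proportional to the degree of the vertex. Rejection sampling would remove this bias, but it requires a bound on the degrees. Instead we keep a \emph{debt}. Every draw adds $1$ to the debt, the edge drawn repays an amount proportional to that degree, and we return the edge that clears the debt. Since $m$ is known, we can scale the repayments to have mean exactly $1+\eta$.

The key fact is that, before it is cleared, the debt takes each value at most once in expectation. A repayment of $X$ clears $X$ different values of the debt. Hence an edge is returned with probability at most its expected repayment in one draw, which is $(1+\eta)/m$ for every edge.

\subsection{Lower Bounds}

The first item of Theorem~\ref{thm:lb} is the hitting argument of~\cite{Levi21}, applied to two graphs with the same number of edges. For the second item, Levi pads the instances in the $\Omega(\min\{\bar d,n/\bar d\})$ lower bound of~\cite{AKKR08}. We keep the padding and replace the cited bound by a direct argument: in $o(d)$ queries, all $d$-regular graphs whose vertices have few common neighbors look alike.

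\section{Preliminaries}

Let $G=(V,E)$ be a simple undirected graph with $V=[n]$ and $|E|=m\ge1$. (If $m=0$ the tester accepts at once.) An algorithm may ask for the degree $\deg(v)$ of a vertex, for the $i$-th neighbor of a vertex, or whether a pair of vertices is an edge. Running time is measured with unit cost for queries, random choices and arithmetic operations.

The graph is \emph{$\eps$-far} from being triangle free, for $\eps\in(0,1]$, if it still contains a triangle after the deletion of any $\eps m$ or fewer edges. A \emph{tester} accepts triangle-free graphs and rejects $\eps$-far graphs, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a triangle-free graph.

The \emph{arboricity} $\Gamma$ is the least number of forests that partition $E$. We write $v\prec u$ if $\deg(v)<\deg(u)$, or if $\deg(v)=\deg(u)$ and $v<u$. For an edge $e=\{v,u\}$ we set $\deg(e)=\min\{\deg(v),\deg(u)\}$.

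\begin{claim}[Chiba and Nishizeki~\cite{CN85}]\label{clm:cn}
$\sum_{e\in E}\deg(e)\le 2m\Gamma$.
\end{claim}
\begin{proof}
Partition $E$ into $\Gamma$ forests, root their trees, and bound $\deg(e)$ by the degree in $G$ of the child endpoint of $e$. A vertex is the child endpoint of at most one edge per forest, so the sum is at most $\Gamma\sum_v\deg(v)=2m\Gamma$.
\end{proof}

\section{The Algorithm}\label{sec:alg}

\subsection{First Step: sampling an edge with a counter}

Algorithm~\ref{alg:sample} is the sampler. The variable $U$ only serves to round $c\cdot\deg(v)$ to an integer without changing its mean.\footnote{If $\eta=1/b$ for an integer $b$, which we can arrange by decreasing $\eps$ by at most a factor of $2$, then $U$ may be drawn from the multiples of $1/(bm)$ in $[0,1)$. Integer arithmetic therefore suffices.}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwInput{Query access to $G$; the numbers $n$, $m$ and $\eta\in(0,1]$}
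Set $c=(1+\eta)n/m$ and $D=0$\;
\Repeat{$D\le 0$}{
Draw a uniform vertex $v$ and, unless $v$ is isolated, a uniform neighbor $u$ of $v$\;
If $u$ was drawn and $v\prec u$, set $X=\lfloor c\cdot\deg(v)+U\rfloor$ for a uniform $U\in[0,1)$. Otherwise set $X=0$\;
Set $D=D+1-X$\;
}
Return $\{v,u\}$\;
\caption{Sample an edge}\label{alg:sample}
\end{algorithm}

For the analysis, let the loop continue forever. Let $X_k$ be the value of $X$ in iteration $k$. Let $e_k=\{v,u\}$ if $u$ was drawn and $v\prec u$ in that iteration, and $e_k=\bot$ otherwise. The pairs $(e_k,X_k)$ are independent and identically distributed. Put
\[
D_k=\sum_{i=1}^k(1-X_i)\quad(k\ge0),\qquad T=\min\{k\ge1: D_k\le0\},
\]
where $T=\infty$ if there is no such $k$. If $T$ is finite then $X_T\geq 1$, so $e_T$ is an edge, and it is the output. Every edge $e$ satisfies
\begin{equation}\label{eq:mean}
\E\big[X_1\cdot\one\{e_1=e\}\big]=\frac{1}{n\deg(e)}\cdot c\deg(e)=\frac{1+\eta}{m}\,.
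\end{equation}
Summing over the edges gives $\E[X_1]=1+\eta$.

\begin{claim}\label{clm:visits}
For every integer $j\ge0$, \ $\sum_{k\ge0}\Pr[T>k,\ D_k=j]\le1$.
\end{claim}
\begin{proof}
Reversing the order of $X_1,\dots,X_k$ preserves their joint distribution and replaces each $D_i$ by $D_k-D_{k-i}$. Therefore
\[
\Pr[T>k,\ D_k=j]=\Pr[D_1,\dots,D_k>0,\ D_k=j]=\Pr[D_0,\dots,D_{k-1}<j,\ D_k=j].
\]
The events on the right are disjoint for different values of $k$.
\end{proof}

\begin{claim}\label{clm:uniform}
Algorithm~\ref{alg:sample} returns each edge $e$ with probability at most $(1+\eta)/m$.
\end{claim}
\begin{proof}
If $T>k$ then $D_k$ is an integer $j\ge0$, and the loop stops in iteration $k+1$ exactly when $X_{k+1}>j$. That iteration is independent of the earlier ones. By Claim~\ref{clm:visits} and Equation~\eqref{eq:mean}, the probability of returning $e$ is
\begin{align*}
\sum_{j\ge0}\sum_{k\ge0}\Pr[T>k,\ D_k=j]\cdot\Pr[e_1=e,\ X_1>j]
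&\le\sum_{j\ge0}\Pr[e_1=e,\ X_1>j]\\
&=\E\big[X_1\cdot\one\{e_1=e\}\big]=\frac{1+\eta}{m}\,.\qedhere
\end{align*}
\end{proof}

\subsection{Second Step: the cost of a sample}

Let $L=\deg(e_T)$ if $T$ is finite, and $L=0$ otherwise.

\begin{claim}\label{clm:cost}
$\E[L]\le4\Gamma$ and $\E[T]\le 8\Gamma n/(\eta m)$. In particular, Algorithm~\ref{alg:sample} halts with probability $1$.
\end{claim}
\begin{proof}
Claims~\ref{clm:uniform} and~\ref{clm:cn} give $\E[L]\le\frac{1+\eta}{m}\cdot2m\Gamma\le4\Gamma$.

Fix an integer $\ell\ge1$ and let $\tau=\min\{T,\ell\}$. The event $T\ge k$ is independent of $X_k$, so
\begin{equation}\label{eq:wald}
\E[-D_\tau]=\sum_{k=1}^{\ell}\E[X_k-1]\cdot\Pr[T\ge k]=\eta\cdot\E[\tau].
\end{equation}
If $T>\ell$ then $-D_\tau<0$. Otherwise $-D_\tau=X_T-1-D_{T-1}\le X_T-1\le cL$. Hence $\eta\cdot\E[\tau]\le c\cdot\E[L]\le8\Gamma n/m$. Now let $\ell\to\infty$.
\end{proof}

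\subsection{Putting things together}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwInput{Query access to $G$; the numbers $n$, $m$ and $\eps$}
\For{$i=1$ \textbf{to} $\lceil3/\eps\rceil$}{
Run Algorithm~\ref{alg:sample} with $\eta=\eps/2$ to obtain an edge $\{v,u\}$, where $v\prec u$\;
For each neighbor $w\ne u$ of $v$, query the pair $\{u,w\}$, and return REJECT if it is an edge\;
}
Return ACCEPT\;
\caption{Test triangle freeness}\label{alg:test}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A round of Algorithm~\ref{alg:test} rejects exactly when its edge lies in a triangle, so triangle-free graphs are always accepted. If $G$ is $\eps$-far, then more than $\eps m$ edges lie in triangles, since deleting them all leaves no triangle. By Claim~\ref{clm:uniform}, a round fails to reject with probability at most $(1-\eps)(1+\eps/2)\le1-\eps/2$. So $G$ is accepted with probability at most $e^{-3/2}<1/3$.

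A round takes $O(T+L)$ queries and time. By Claim~\ref{clm:cost} this is $O(\Gamma/(\eps\bar d)+\Gamma)$ in expectation on every graph, and there are $O(1/\eps)$ rounds.
\end{proof}

\begin{remark}\upshape
The tester of~\cite{Levi21} makes no pair queries. Although the model allows them, we too can avoid them, with expected query complexity $O((\Gamma/\bar d+\Gamma)/\eps^2)$. Sample $s=\lceil8/\eps\rceil$ edges with $\eta=\eps/4$, and let $t$ be the largest $\deg(e)$ among them. For each sampled edge whose endpoints both have degree at most $t$, read both neighbor lists and reject if they intersect. The bound on the cost follows from Claim~\ref{clm:cost}, which gives $\E[t]\le4s\Gamma$.

Let $G$ be $\eps$-far, and let $t^*$ be the largest integer for which $A=\{e:\deg(e)\ge t^*\}$ has more than $\eps m/2$ edges. Let $A'$ be the set of edges that lie in a triangle and have both endpoints of degree at most $t^*$. Every triangle contains an edge of $A'$ or one of the at most $\eps m/2$ edges with $\deg(e)>t^*$, so $|A'|>\eps m/2$. By Claim~\ref{clm:uniform}, the sample misses each of $A$ and $A'$ with probability at most $(1-\eps/4)^s\le e^{-2}<1/6$. If it hits both, a triangle is found.
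\end{remark}

\section{Lower Bounds}\label{sec:lb}

Fix $n,m,\Gamma$ and $\eps$ as in Theorem~\ref{thm:lb}. The \emph{transcript} of an algorithm is its sequence of queries and answers. For each item we give a random triangle-free input, a random $\eps$-far input and a number $q$ with the following property: for every deterministic algorithm making at most $q$ queries, both transcript distributions are within statistical distance $1/10$ of a common distribution.

This forces every tester to make more than $q/20$ queries in expectation on some input. Otherwise, cut the tester off when it tries to exceed $q$ queries. By Markov's inequality, its acceptance probabilities on the two random inputs still differ by at least $1/3-2/20>1/5$. The same then holds for some fixing of its coins, a contradiction.

All inputs are built in the same way. A \emph{core} is a graph $K$ with at most $n/2$ vertices, at most $m/2$ edges and maximum degree at most $2\Gamma$. Let $x=m-|E(K)|$, and let $B$ be a fixed bipartite graph with $x$ edges and sides of sizes $4\Gamma$ and $\lceil x/(4\Gamma)\rceil$. Then $B$ has at most $5\Gamma+m/(4\Gamma)\le\min\{n/2,\,6m/\Gamma\}$ vertices. Let $K^+$ be the disjoint union of $K$, $B$ and enough isolated vertices to make $n$ in all. It has $m$ edges. Its arboricity is at most $4\Gamma$, because $B$ is a union of $4\Gamma$ stars, and at least $\Gamma/12$, because $B$ has at least $m/2$ edges on at most $6m/\Gamma$ vertices.

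\subsection{Lower bound of $\Omega(\Gamma n/m)$}

\begin{proof}[Proof of Theorem~\ref{thm:lb}, Item 1]
For the triangle-free input take the empty core. For the far input take $r=\lceil m/(4\Gamma^2)\rceil\le m/\Gamma^2$ disjoint cliques of size $\Gamma$. This core has at most $m/(4\Gamma)+\Gamma\le n/2$ vertices, and between $m/12$ and $m/2$ edges. All edges of a clique lie in equally many triangles, so a third of them must be deleted. Thus $K^+$ is $\eps$-far.

In both cases $K^+$ has at most $7m/\Gamma$ non-isolated vertices. Label its vertices by a random permutation. When all its queries are answered as in the edgeless graph, an algorithm names a fixed set of at most $2q$ vertices. Its true transcript is the same unless one of them is non-isolated, which has probability at most $14qm/(\Gamma n)$. So we may take $q=\Gamma n/(140m)$.
\end{proof}

\subsection{Lower bound of $\Omega(\min\{\Gamma,m^{1/3}\})$ for $\Gamma\le\sqrt n$}

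A \emph{random presentation} of an $N$-vertex graph labels its vertices by a uniform bijection with $[N]$ and orders each neighbor list uniformly and independently. The next proof shows that an algorithm sees only a forest, as in the lower bounds of~\cite{GR02,AKKR08}. It compares probabilities transcript by transcript, as in Patarin's method~\cite{Pat08}.

\begin{claim}\label{clm:alike}
Let $K$ be a $d$-regular graph on $N$ vertices, $d\ge2$, in which any two distinct vertices have at most $6$ common neighbors. Let a deterministic algorithm make at most $q=(d-1)/200$ queries to a random presentation of $K$. Its transcript is within statistical distance $1/10$ of a distribution that depends only on the algorithm, $N$ and $d$.
\end{claim}
\begin{proof}
Let the answer $u$ to a neighbor query at $v$ also reveal the position of $v$ in the list of $u$. We may assume that the algorithm makes no degree queries, asks only for unrevealed list positions in $[d]$, and never queries a pair already revealed to be an edge. The \emph{ideal oracle} answers ``no'' to every pair query. It answers a neighbor query with a uniform label not mentioned so far and a uniform position in $[d]$. It suffices to show that every ideal transcript $\sigma$ satisfies $\Pr_{\rm real}[\sigma]\ge\frac{9}{10}\Pr_{\rm ideal}[\sigma]$.

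The transcript $\sigma$ describes a forest $F$ on the $k\le2q$ labels mentioned, with $f$ edges, and a set $Q$ of at most $q$ queried pairs, none adjacent in $F$. Write $(a)_b=a(a-1)\cdots(a-b+1)$. If the $i$-th label mentioned comes from the oracle, it contributes a factor $1/(d(N-i+1))$ to the ideal probability. There are $f$ such labels, so
\[
\Pr_{\rm ideal}[\sigma]\le\frac{N^{k-f}}{d^f\,(N)_k}\,.
\]
Let $\Phi$ be the set of homomorphisms $F\to K$ that are injective on the neighbors of each vertex. Choosing images outwards from a root in each of the $k-f$ trees gives $|\Phi|=N^{k-f}d^{-f}\prod_x(d)_{\deg_F(x)}$. Let $g$ be the number of $\phi\in\Phi$ that are injective and map no pair of $Q$ to an edge. The real transcript is $\sigma$ exactly when the labeling restricts to one of these $g$ maps and the revealed neighbors occupy the revealed positions. Hence
\[
\Pr_{\rm real}[\sigma]=\frac{g}{(N)_k\prod_x(d)_{\deg_F(x)}}\ge\frac{g}{|\Phi|}\cdot\Pr_{\rm ideal}[\sigma].
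\]

It remains to show that $g/|\Phi|\ge9/10$. For a uniform $\phi\in\Phi$ and distinct $x,y$, we claim that
\[
\Pr[\phi(x)=\phi(y)]\le\frac{6}{(d-1)^2},\qquad\text{and}\qquad\Pr[\phi(x)\phi(y)\in E(K)]\le\frac{12}{d-1}\ \text{ if } xy\notin E(F).
\]
If $x$ and $y$ are in different trees, their images are independent and uniform. Both bounds then follow from $d(d-1)\le6N$, which we get by counting the paths of length two from a vertex. If $x$ and $y$ are adjacent in $F$, their images differ. Otherwise the path from $x$ to $y$ maps to a uniform non-backtracking walk of length at least two. Given the rest of the walk, its last two steps can be taken in at least $(d-1)^2$ equally likely ways, and at most $6$ of them end at $\phi(x)$. This proves the first bound. By that bound, the predecessor of $y$ maps to $\phi(x)$ with probability at most $6/(d-1)^2$. If it maps elsewhere, at most $6$ of the $d-1$ choices for $\phi(y)$ are adjacent to $\phi(x)$. This proves the second bound.

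A union bound now gives $1-g/|\Phi|\le12q^2/(d-1)^2+12q/(d-1)<1/10$.
\end{proof}

We apply the claim to a graph built from the parabola, a classical example of a Sidon set.

\begin{claim}\label{clm:parabola}
If $p\ge3$ is a power of $3$, there is a $2(p-1)$-regular graph $H$ on $p^2$ vertices whose edges can be partitioned into triangles, and in which any two distinct vertices have at most $6$ common neighbors.
\end{claim}
\begin{proof}
Let $S=\{\pm(a,a^2):a\in\mathbb F_p\setminus\{0\}\}$, a set of size $2(p-1)$. Join $x,y\in\mathbb F_p^2$ if $x-y\in S$. Since the characteristic is $3$, the triangles $\{x,x+s,x+2s\}$ with $s\in S$ partition the edges.

Common neighbors of $x\ne y$ correspond to solutions of $\pm(a,a^2)\pm(b,b^2)=x-y$. With equal signs, the equation determines $a+b$ and $ab$, leaving at most two solutions. With opposite signs, it determines $a-b\ne0$ and then $a+b$, leaving at most one. The total is at most $2+2+1+1$.
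\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}, Item 2]
Let $M=\min\{\Gamma,m^{1/3}/4\}$. If $M<3$, the bound follows from Item~1, as $\Gamma n/m\ge1$. Otherwise let $p$ be the power of $3$ with $M/3<p\le M$, let $H$ be as in Claim~\ref{clm:parabola}, and let $r=\lfloor m/(64p^3)\rfloor\ge1$.

The far core consists of $2r$ disjoint copies of $H$. The triangle-free core consists of $r$ disjoint copies of the bipartite double cover of $H$, in which $(x,0)$ is joined to $(y,1)$ whenever $xy\in E(H)$. (Comparing two-fold covers of a graph is an idea from~\cite{AKKR08}.) Both cores are regular of degree $d=2(p-1)\le2\Gamma$ and satisfy the hypothesis of Claim~\ref{clm:alike}. Both have $2rp^2(p-1)\in[m/96,\,m/32]$ edges, and their number of vertices is
\[
N=2rp^2\le\frac{3m}{32M}=\max\left\{\frac{3m}{32\Gamma},\ \frac38\,m^{2/3}\right\}\le\frac n2\,,
\]
because $m\le n\Gamma\le n^{3/2}$. The first core has at least $m/288$ edge-disjoint triangles, so its padded graph is $\eps$-far.

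Present the core randomly on the labels $[N]$, and present the rest of $K^+$ in the same fixed way in both cases. Only queries inside the core carry information. By Claim~\ref{clm:alike} we may take $q=(d-1)/200=\Omega(\min\{\Gamma,m^{1/3}\})$.
\end{proof}

\end{document}
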